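\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_p}

\begin{document}
\title{A short proof of expansion for products of\\ matrices with restricted entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Koh, Pham, Shen and Vinh on products of matrices in $SL_2(\F)$ with three entries in a small set $A$. The idea is that the first rows of the products lie on many rich lines. The proof assumes no incidence or sum-product theorem. It also raises the exponent from $\frac72+\frac1{12}$ to $4$ and extends the range to $|A|\le p^{2/3}$.
\end{abstract}

\section{Introduction}
For a prime $p$ and a set $A\subset\F$, put
\[
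R(A):=\left\{\begin{pmatrix}a_{11}&a_{12}\\ a_{21}&a_{22}\end{pmatrix}\in SL_2(\F)\colon a_{11},a_{12},a_{21}\in A\right\}.
\]
We write $U\gg V$ when $U\ge cV$ with an absolute constant $c>0$. Chapman and Iosevich \cite{CI} showed that $|R(A)\cdot R(A)|\gg p^3$ once $|A|\gg p^{5/6}$; see \cite{AC} for a recent extension to residue rings. Helfgott's theorem \cite{H} gives growth for small generating sets of $SL_2(\F)$, but it needs three factors. For two factors and small $A$, Koh, Pham, Shen and Vinh \cite[Theorem 1.1]{KPSV} proved that, for a small constant $c>0$,
\begin{equation}\label{old}
|R(A)\cdot R(A)|\gg |A|^{\frac72+\frac1{12}}\qquad\text{whenever } |A|\le cp^{\frac{12}{19}}.
\end{equation}
(The set $A=\{0\}$, for which $R(A)$ is empty, is tacitly excluded.) We know of no other proof of \eqref{old} in the literature. Here we prove the following stronger statement.

\begin{theorem}\label{main}
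Every set $A\subset\F\setminus\{0\}$ satisfies
\[
|R(A)\cdot R(A)|\ge 2^{-10}\min\left\{|A|^4,\ p^2|A|\right\}.
\]
\end{theorem}

Deleting $0$ from a set $A\ne\{0\}$ leaves at least half of its elements. Hence $|R(A)\cdot R(A)|\ge 2^{-14}|A|^4$ for every such set with $|A|\le p^{2/3}$. Since $\frac{12}{19}<\frac23$, this contains \eqref{old}.

The proof in \cite{KPSV} splits into two cases according to the size of $AA$, and in the harder case it bounds the number of solutions of a system in twelve variables. It uses a lower bound for $|X+AA|$, an energy estimate for $AA+AA$, and the incidence theorem of Stevens and de Zeeuw \cite{SdZ}. All three rest on Rudnev's point-plane theorem \cite{R}.

We count only first rows. The first row $(t,\alpha)$ of a product $(a_{ij})(b_{ij})$ satisfies $b_{11}\alpha=b_{12}t+a_{12}$. This identity appears in \cite{CI} and \cite{KPSV}, where it is used with $t$ fixed. The new step is to let $t$ vary and read the identity as the equation of a line. This line contains at least $|b_{11}A+a_{12}A|$ first rows. We then need only that two lines share at most one point, as in the standard bound for planar Kakeya sets (see \cite{W}). No case distinction on $AA$ and no energy estimate is required.

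The remaining ingredient is that $A+\lambda A$ is large for most $\lambda$. Up to constants, this is a special case of the Szemer\'edi--Trotter theorem over $\F$, proved recently by Lewko \cite{L} and independently by Miao and Xie \cite{MX}. We prove the special case in full, using only linear algebra and Gauss's lemma. The method is Lewko's: the squarefree interpolating polynomial, the slope variable, and the passage from many slopes to a multiple root all come from \cite{L}. In our setting one Sylvester determinant replaces his multiplicity lemma and his separate count of exceptional points. Further proofs of the incidence theorem appear in the preprints \cite{Two,Y}, whose texts we have not seen, and we claim no novelty for this part of the argument.

Section 2 states the estimate for $A+\lambda A$ and deduces Theorem \ref{main}. The estimate is proved in Section 2.1. The results of \cite{KPSV} on the Heisenberg group are independent of \eqref{old} and are not treated here.

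\section{Proof of Theorem \ref{main}}
Throughout, $n:=|A|$. The proof uses one lemma, and uses it once.

\begin{lemma}\label{dilates}
Let $A\subset\F$, and let $s$ be an integer with $1\le s\le n$. Then fewer than $2s$ elements $\lambda\in\F$ satisfy
\[
|A+\lambda A|\le \tfrac18\min\{n\sqrt s,\ p\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The bound is trivial for $n\le 3$, so let $n\ge4$. Since $0\notin A$, any three entries $a_{11},a_{12},a_{21}\in A$ determine exactly one matrix of $R(A)$. Let $S\subset\F^2$ be the set of first rows of the products $M_1M_2$, where $M_1=(a_{ij})$ and $M_2=(b_{ij})$ lie in $R(A)$.

Fix $a_{11}$, $a_{12}$ and $M_2$, and let $a_{21}$ run through $A$. The $n$ resulting products have the same first row, and they are distinct because $M_2$ is invertible. Hence
\begin{equation}\label{rows}
|R(A)\cdot R(A)|\ge n|S|.
\end{equation}
The first row of $M_1M_2$ is $(t,\alpha)=(a_{11}b_{11}+a_{12}b_{21},\ a_{11}b_{12}+a_{12}b_{22})$, so $\det M_2=1$ gives
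\begin{equation}\label{line}
b_{11}\alpha=b_{12}t+a_{12}.
\end{equation}

Put $s:=\lfloor n/4\rfloor\ge n/8$ and $k:=\lceil \frac18\min\{n\sqrt s,p\}\rceil$, and note that $k\le n^2/2$. Fix any $b\in A$ and let
\[
C:=\{c\in A\colon |bA+cA|\ge k\}.
\]
As $|bA+cA|=|A+(c/b)A|$, Lemma \ref{dilates} gives $|C|\ge n-2s\ge n/2$. The lines
\[
bY=rX+c\qquad (r\in A,\ c\in C)
\]
are distinct, and there are at least $n^2/2\ge k$ of them. Each contains at least $k$ points of $S$. Indeed, take $b_{11}=b$, $b_{12}=r$, $a_{12}=c$ in \eqref{line}. As $a_{11}$ and $b_{21}$ run through $A$, the coordinate $t$ runs through $bA+cA$.

List $k$ of these lines. Each meets every earlier one in at most one point, so
\[
|S|\ge k+(k-1)+\dots+1\ge k^2/2.
\]
By \eqref{rows},
\[
|R(A)\cdot R(A)|\ge \frac{nk^2}{2}\ge\frac{n}{128}\min\left\{\frac{n^3}{8},\ p^2\right\}\ge 2^{-10}\min\{n^4,\ p^2n\}.\qedhere
\]
\end{proof}

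\subsection{Proof of Lemma \ref{dilates}}
If the lemma fails, we construct a polynomial whose discriminant has too many roots.

\begin{proof}[Proof of Lemma \ref{dilates}]
Suppose that $\Lambda$ is a set of $2s$ elements satisfying the inequality, and put $D:=4\max_{\lambda\in\Lambda}|A+\lambda A|$. Then
\begin{equation}\label{D}
2D\le p\qquad\text{and}\qquad 4D^2\le sn^2.
\end{equation}
In particular $D<n^2$, because $s\le n$.

\textbf{Step 1: Interpolation.} There is a nonzero $F\in\F[x,y,z]$ with $\deg_xF<D$, $\deg_yF<D$ and $\deg_zF<s$ such that
\begin{equation}\label{vanish}
F(x,t-\lambda x,\lambda)=0\ \text{ in }\F[x]\qquad\text{for all }\lambda\in\Lambda,\ t\in A+\lambda A.
\end{equation}
Indeed, $F$ has $sD^2$ coefficients, while each of the at most $sD/2$ pairs $(\lambda,t)$ imposes at most $2D-1$ homogeneous linear conditions.

Replace $F$ by the product of its distinct irreducible factors. No degree increases, and \eqref{vanish} still holds because $\F[x]$ is a domain. The substitution $y=u-zx$ is invertible, so
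\[
G(x,u,z):=F(x,u-zx,z)
\]
is also nonzero and squarefree. It satisfies $\deg_uG<D$ and $e:=\deg_xG<2D\le p$.

\textbf{Step 2: Multiple roots.} For $a,b\in A$, expand in a new variable $w$:
\[
G(b+w,\,a+bz,\,z)=F(b+w,\,a-zw,\,z)=\sum_j f_j(z)w^j.
\]
Each factor $z$ arising from the second argument of $F$ comes with a factor $w$, so $\deg f_j<s+j$. By \eqref{vanish} with $t=a+\lambda b$ and $x=b+w$, every $f_j$ vanishes at all $2s$ elements of $\Lambda$. Therefore $f_0=\dots=f_s=0$, that is,
\begin{equation}\label{root}
(x-b)^{s+1}\ \text{ divides }\ G(x,a+bz,z).
\end{equation}
From now on regard $G$ as a polynomial in $x,u$ over the field $K:=\F(z)$. The $n^2$ elements $a+bz\in K$ are distinct and $\deg_uG<n^2$, so at least one of the polynomials $G(x,a+bz)$ is nonzero. Thus \eqref{root} gives $e>s$.

\textbf{Step 3: The discriminant.} By Gauss's lemma, $G$ is squarefree in $K(u)[x]$. Its irreducible factors there have degree less than $p$, and so have nonzero derivatives. Hence $G$ is coprime to $G_x:=\partial G/\partial x$ in $K(u)[x]$.

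Let $M(u)$ be the Sylvester matrix, whose rows are the coefficient vectors, with respect to $1,x,\dots,x^{2e-2}$, of the $2e-1$ polynomials
\[
G,\ xG,\ \dots,\ x^{e-2}G,\qquad G_x,\ xG_x,\ \dots,\ x^{e-1}G_x.
\]
These rows are independent over $K(u)$: a relation $UG+VG_x=0$ with $\deg_xV<e$ forces $G\mid V$, and hence $V=U=0$. The entries of $M(u)$ lie in $K[u]$ and have degree less than $D$. So $\Delta(u):=\det M(u)$ is a nonzero polynomial of degree less than $(2e-1)D<4D^2$.

Now let $a,b\in A$. By \eqref{root}, both $G$ and $G_x$ become multiples of $(x-b)^s$ at $u=a+bz$. Such multiples form a subspace of codimension $s$ among the polynomials in $K[x]$ of degree at most $2e-2$. Thus $M(a+bz)$ has corank at least $s$. After invertible row operations over $K$, there are therefore $s$ rows of $M(u)$ that vanish at $u=a+bz$, and so $(u-a-bz)^s$ divides $\Delta(u)$.

This holds for each of the $n^2$ distinct elements $a+bz$. Consequently
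\[
sn^2\le\deg\Delta<4D^2,
\]
which contradicts \eqref{D}.
\end{proof}

\end{document}
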